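\documentclass{amsart}

\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{note}[theorem]{Note}
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\rr}{\mathfrak{r}}
\newcommand{\ssl}{\mathfrak{sl}}
\newcommand{\C}{\mathbb{C}}

\begin{document}

\title[Uniserial $\ssl(2)\ltimes V(m)$-modules without the $6j$-symbol]
{The classification of uniserial $\ssl(2)\ltimes V(m)$-modules
without the Racah-Wigner $6j$-symbol}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We work with finite dimensional complex representations. Let
$\g=\ssl(2)\ltimes V(m)$, where the abelian ideal $V(m)$ is irreducible of
highest weight $m\geq 1$. Cagliero and Szechtman classified the uniserial
$\g$-modules by locating certain zeros of the Racah-Wigner $6j$-symbol. We give
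a short proof of their full theorem that uses only the elementary
representation theory of $\ssl(2)$. The analysis of the $6j$-symbol is replaced
by two observations: the highest and lowest weight vectors of $V(m)$ commute,
and a tensor that is symmetric in each of two overlapping sets of arguments is
symmetric in their union.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

The ground field is $\C$. Modules are finite dimensional, apart from an induced
module and its submodules in \S\ref{sec.exist}.

A non-zero module is uniserial if any two of its submodules are comparable.
For most non-semisimple Lie algebras the indecomposable modules pose a wild
classification problem \cite{Ma}, so attention has turned to smaller classes.
Piard \cite{Pi} treated the $\ssl(2)\ltimes\C^2$-modules with irreducible top,
and Casati \cite{Ca} the cyclic $\ssl(n+1)\ltimes\C^{n+1}$-modules. Cagliero and
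Szechtman \cite{CS} found all uniserial modules of $\ssl(2)\ltimes V(m)$, where
$V(m)$ is the irreducible $\ssl(2)$-module of highest weight $m\geq1$. Their
theorem is the starting point of later work on conformal Galilei algebras
\cite{CGS} and on tensor products \cite{CG}. Both papers quote it from
\cite{CS}, and we know of no other proof.

The difficulty lies in the modules of length 3. In \cite{CS} a computation with
multiple binomial sums shows that the commutativity of $V(m)$ on such a module
amounts to the vanishing of a family of $6j$-symbols. The cases in which they
all vanish are then found from explicit formulas and a three-term recurrence
that comes from the Biedenharn-Elliott identity (see \S\S9, 11 and 12 of
\cite{CS}). The purpose of this paper is to show that none of this is needed for
the classification. No $6j$-symbol or Clebsch-Gordan coefficient is evaluated
below, and no result of \cite{CS} is assumed.

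\subsection{Main results}
Fix $m\geq 1$ and set $\s=\ssl(2)$, $\rr=V(m)$ and $\g=\s\ltimes\rr$, where
$[\rr,\rr]=0$. A uniserial $\g$-module has \emph{type} $(a_0,\dots,a_n)$ if its
composition factors, read from the top down to the socle, are
$\s$-isomorphic to $V(a_0),\dots,V(a_n)$. A sequence of non-negative integers is
\emph{admissible} if it is the type of some uniserial $\g$-module.

Taking duals gives a bijection between the isomorphism classes of a given type
and those of the reversed type. It is therefore immaterial that the factors are
read from the socle upwards in \cite{CS}. The result to be proved is the
following \cite[Theorems 1.2 and 10.1]{CS}.

\begin{theorem}[Cagliero and Szechtman]\label{main}
A sequence of non-negative integers is admissible if and only if it or its
reverse appears in this list:

\medskip
\noindent
\begin{tabular}{ll}
Length 1. & $(a)$.\\[1mm]
Length 2. & $(a,b)$, with $0\leq b-a\leq m\leq a+b$ and $a+b\equiv m \pmod 2$.\\[1mm]
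Length 3. & $(a,a+m,a+2m)$;\\
          & $(0,m,c)$, with $c\leq 2m$ and $c\equiv 2m\pmod 4$.\\[1mm]
Length 4. & $(a,a+m,a+2m,a+3m)$;\\
          & $(0,m,m,0)$, provided $m\equiv 0\pmod 4$.\\[1mm]
Length $\geq5$. & $(a,a+m,\dots,a+nm)$, with $n\geq 4$.
\end{tabular}
\medskip

\noindent
If $m\equiv0\pmod 4$, the isomorphism classes of uniserial $\g$-modules of type
$(0,m,m,0)$ are parametrized by $\C$. Every other admissible sequence is the type
of exactly one isomorphism class.
\end{theorem}

After a criterion for uniseriality in \S\ref{sec.rec}, we show in
\S\ref{sec.exist} and \S\ref{sec.four} that each listed sequence is admissible
and we find all modules of that type. One construction serves for the whole
list. That the list is complete is deduced in \S\ref{sec.class} from the next
statement, whose direct proof in \S\ref{sec.three} is our main contribution.

\begin{theorem}\label{three}
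Let $(a,b,c)$ be admissible, with $a\leq c$. Then $b=a+m$. Moreover, if $a>0$
then $c=a+2m$, while if $a=0$ then $V(c)$ occurs in $S^2(V(m))$.
\end{theorem}

Several ingredients are borrowed. The reduction to length 3, the comparison of
highest weights for arithmetic progressions, and the role of $S^2(V(m))$ in the
exceptional cases all come from \cite{CS}. Writing a module with irreducible top
as a quotient of an induced module is a standard device. Lemma \ref{extreme}
expresses the classical fact that Clebsch-Gordan coefficients involving an
extreme weight do not vanish; closed formulas for them are recalled in
\cite[\S2.1]{CG}. The remark on overlapping symmetries is also classical, and
is familiar from the theory of Cartan products, for which see \cite{Ea}. The
interpretation of the $6j$-symbol given in \cite[Theorem 1.3]{CS} is a separate
result, which we neither use nor reprove.

\section{Recognition of uniserial modules}\label{sec.rec}

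Let $e,h,f$ be the usual basis of $\s$. We use the following textbook facts
(see \cite[Lecture 11]{FH}). Every $\s$-module is completely reducible. The
irreducible module $V(a)\cong S^a(\C^2)$ is self-dual, and its weights
$a,a-2,\dots,-a$ have multiplicity one. On $V(a)$ the kernel of $e$ is the
highest weight space and the kernel of $f$ is the lowest one. Finally,
\begin{align}
V(m)\otimes V(a)&\cong V(a+m)\oplus V(a+m-2)\oplus\cdots\oplus V(|a-m|),
\label{cg}\\
S^2(V(m))&\cong\bigoplus_{0\leq c\leq 2m,\ c\equiv 2m\ (\mathrm{mod}\ 4)}V(c).
\label{sym}
\end{align}
Weight vectors are understood to be non-zero.

Let $V$ be a $\g$-module. The subspaces
$V\supseteq \rr V\supseteq \rr^2V\supseteq\cdots$ are $\g$-submodules, and it is
well known that they reach $0$. Indeed, for $s\in\s$, $r,r'\in\rr$ and $k\geq0$
we have
\[
\mathrm{tr}_V([s,r']\,r^k)=\mathrm{tr}_V(s\,[r',r^k])=0 .
\]
As $\rr=[\s,\rr]$, this gives $\mathrm{tr}_V(r^{k+1})=0$ for all $k\geq 0$, so
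$\rr$ acts by commuting nilpotent operators. We call the quotients
$L_i=\rr^iV/\rr^{i+1}V$ the \emph{layers} of $V$.

\begin{lemma}\label{layers}
A non-zero $\g$-module $V$ is uniserial if and only if its non-zero layers are
irreducible $\s$-modules. In that case its submodules are the $\rr^iV$.
\end{lemma}

\begin{proof}
A layer is annihilated by $\rr$, so it is a completely reducible $\g$-module. If
$V$ is uniserial, each layer must then be irreducible or zero.

Conversely, assume that the non-zero layers are irreducible. Given a submodule
$U\neq0$, let $i$ be largest with $U\subseteq\rr^iV$. Then $U$ maps onto $L_i$,
that is, $\rr^iV=U+\rr(\rr^{i}V)$. Iterating, we get $\rr^iV=U+\rr^{i+j}V$ for all
$j\geq1$, and hence $U=\rr^iV$.
\end{proof}

Suppose $V$ is uniserial of type $(a_0,\dots,a_n)$, so that $L_i\cong V(a_i)$.
Passing to subquotients, we see that every block of consecutive terms of the type
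is admissible. Moreover, the action of $\rr$ induces surjective
$\s$-homomorphisms
\begin{equation}\label{act}
\rr\otimes L_i\to L_{i+1},\qquad r\otimes x\mapsto rx\qquad(0\leq i<n).
\end{equation}
It follows from \eqref{cg} that
\begin{equation}\label{tri}
|a_i-m|\leq a_{i+1}\leq a_i+m,\qquad a_i+a_{i+1}\equiv m\pmod 2 .
\end{equation}

\section{Existence and uniqueness of uniserial modules}\label{sec.exist}

In this section $(a_0,\dots,a_n)$ is a sequence from the list of
Theorem \ref{main}, in the order displayed there. Consider the induced module
\[
P=S(\rr)\otimes V(a_0)=\bigoplus_{i\geq0}P_i,\qquad P_i=S^i(\rr)\otimes V(a_0),
\]
on which $\s$ acts in the usual way and $\rr$ acts by multiplication on the first
factor. Thus $\rr P_i=P_{i+1}$. For $0\leq i\leq n$ let $K_i$ be the sum of all
irreducible $\s$-submodules of $P_i$ that are isomorphic to none of
$V(a_i),\dots,V(a_n)$. For $i>n$ let $K_i=P_i$. Set
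\[
K=\bigoplus_{i\geq 0}K_i,\qquad M_i=P_i/K_i,\qquad
M=P/K=M_0\oplus\cdots\oplus M_n .
\]

\begin{lemma}\label{model}
The subspace $K$ is a $\g$-submodule of $P$, and the non-zero layers of $M$ are
$M_0,\dots,M_n$. We have $M_i\cong V(a_i)$ for $0\leq i\leq n$, with one
exception: $M_2\cong V(m)\oplus V(0)$ for the sequence $(0,m,m,0)$.
\end{lemma}

\begin{proof}
It suffices to determine the $M_i$ and to check that $\rr K_i\subseteq K_{i+1}$,
for then $\rr^iM=M_i\oplus\cdots\oplus M_n$. Since $K_0=0$, the inclusion is
automatic unless $0<i<n$. Hence \eqref{cg} settles lengths 1 and 2.

Suppose $a_i=a_0+im$ for all $i$. The highest weight of $P_i$ is $a_i$ and has
multiplicity one. Therefore $M_i\cong V(a_i)$ and all weights of $K_i$ are less
than~$a_i$. For $i<n$, all weights of the $\s$-module $\rr K_i$ are then less than
$a_{i+1}$, which gives $\rr K_i\subseteq K_{i+1}$.

For $(0,m,c)$ and $(0,m,m,0)$ we have $P=S(\rr)$ and $K_1=0$, while $M_2$ is read
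off from \eqref{sym}. This disposes of $(0,m,c)$.

For $(0,m,m,0)$, the module $V(m)$ does not occur in $K_2$. By \eqref{cg}, $V(0)$
does not occur in $\rr\otimes K_2$, so $\rr K_2\subseteq K_3$. It remains to see
that $V(0)$ occurs exactly once in $S^3(\rr)$. By \eqref{cg}, the $\s$-invariants
of $\rr\otimes\rr\otimes\rr$ form a line. Since $4$ divides $m$, the symmetric
tensors $S^2(\rr)\subseteq\rr\otimes\rr$ contain a copy of $V(m)$, so both
$S^2(\rr)\otimes\rr$ and $\rr\otimes S^2(\rr)$ contain a non-zero invariant. The
line thus lies in both, and consists of symmetric tensors.
\end{proof}

\begin{lemma}\label{quot}
Every uniserial $\g$-module $V$ of type $(a_0,\dots,a_n)$ is a quotient of~$M$.
\end{lemma}

\begin{proof}
Identify $V(a_0)$ with an $\s$-complement of $\rr V$ in $V$. As $\rr$ is abelian,
the rule $r_1\cdots r_i\otimes x\mapsto r_1\cdots r_ix$ defines a
$\g$-homomorphism $\pi:P\to V$. Its image is not contained in the unique maximal
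submodule $\rr V$, so $\pi$ is onto. Now $\pi(P_i)\subseteq\rr^iV$, and $\rr^iV$
is $\s$-isomorphic to $V(a_i)\oplus\cdots\oplus V(a_n)$ if $i\leq n$ and is zero
otherwise. By Schur's lemma, $\pi(K_i)=0$ for all $i$.
\end{proof}

\begin{prop}\label{unique}
If $(a_0,\dots,a_n)\neq(0,m,m,0)$, then $M$ is uniserial of type
$(a_0,\dots,a_n)$, and every uniserial $\g$-module of this type is isomorphic
to~$M$.
\end{prop}

\begin{proof}
The first assertion follows from Lemmas \ref{layers} and \ref{model}, and the
second from Lemma \ref{quot} by comparing dimensions.
\end{proof}

\begin{note}
The argument for arithmetic progressions applies to $\s\ltimes V(\mu)$ for any
semisimple $\s$ and any dominant integral weight $\mu\neq0$, if weights are
compared by their values at the sum of the positive coroots. It gives a unique
uniserial module with layers $V(\lambda),V(\lambda+\mu),\dots,V(\lambda+n\mu)$.
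Dualizing, one recovers \cite[Theorem 1.1]{CS}.
\end{note}

\section{The exceptional modules of length 4}\label{sec.four}

Let $m\equiv0\pmod4$ and let $M$ be the module attached in \S\ref{sec.exist} to
$(0,m,m,0)$. By Lemma \ref{model} there are non-zero $\s$-invariant vectors
$q\in M_2$ and $t\in M_3$ with
\[
M_0\cong V(0),\qquad M_1\cong V(m),\qquad M_2\cong V(m)\oplus\C q,\qquad
M_3=\C t .
\]
Clearly $\rr t=0$. Also $\rr q=0$, because $r\mapsto rq$ is an $\s$-homomorphism
from $V(m)$ to $M_3\cong V(0)$. We may therefore form the $\g$-modules
\[
M(z)=M/\C(q-zt),\qquad z\in\C .
\]

\begin{prop}\label{family}
Each $M(z)$ is uniserial of type $(0,m,m,0)$. Every uniserial $\g$-module of this
type is isomorphic to $M(z)$ for exactly one $z\in\C$.
\end{prop}

\begin{proof}
The vector $q-zt$ lies in $\rr^2M$ but not in $\rr^3M$. Hence the non-zero layers
of $M(z)$ are $M_0$, $M_1$, $M_2/\C q$, $M_3$, and Lemma \ref{layers} gives the
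first assertion.

Let $V$ be uniserial of type $(0,m,m,0)$. By Lemma \ref{quot} we have
$V\cong M/N$, where $\dim N=1$, so $\s$ acts trivially on $N$. Since $\rr M$ has
codimension one in $M$ and $\rr V\neq V$, we have $N\subseteq\rr M$, and therefore
$N\subseteq\C q\oplus\C t$. Since $\rr^3V\neq0$, we have $N\neq\C t$. Thus
$N=\C(q-zt)$ for some $z\in\C$.

Finally, $M(z)=S(\rr)/I_z$, where the ideal $I_z$ is the preimage of $\C(q-zt)$ in
$P=S(\rr)$. This ideal is the annihilator of $M(z)$ in the commutative algebra
$S(\rr)=U(\rr)$, so it depends only on the isomorphism class of $M(z)$. Distinct
values of $z$ give distinct lines $\C(q-zt)$, and hence distinct ideals.
\end{proof}

\section{Admissible sequences of length 3}\label{sec.three}

Fix weight vectors $u,w\in\rr$ of weights $m$ and $-m$, respectively. The next
lemma says that they annihilate a weight vector only when the weights force them
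to.

\begin{lemma}\label{extreme}
Let $\rr\otimes V(a)\to V(b)$, $r\otimes x\mapsto rx$, be a non-zero
$\s$-homomorphism, and let $x\in V(a)$ be a weight vector of weight $j$.
If $j+m\leq b$ then $ux\neq0$. If $j-m\geq-b$ then $wx\neq0$.
\end{lemma}

\begin{proof}
Let $y$ be a lowest weight vector of $V(a)$. Since $[e,u]=0$, we have
\[
u(e^ky)=e^k(uy),\qquad k\geq0 .
\]
The set $\{r\in\rr: rV(a)=0\}$ is a proper $\s$-submodule of $\rr$, hence zero, so
$uV(a)\neq0$. As the $e^ky$ span $V(a)$, it follows that $uy\neq0$. After scaling,
$x=e^ky$ for some~$k$, and $ux=e^k(uy)$. Repeated application of $e$ to the weight
vector $uy$ of $V(b)$ gives non-zero vectors as long as the weight does not exceed
$b$. Thus $ux\neq0$ if $j+m\leq b$. The second assertion is proved in the same
way, using $w$, $f$ and a highest weight vector of $V(a)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{three}]
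A uniserial module of type $(a,b,c)$ provides, by \eqref{act}, surjective
$\s$-homomorphisms $\rr\otimes V(a)\to V(b)$ and $\rr\otimes V(b)\to V(c)$. Since
$\rr$ is abelian, they satisfy
\begin{equation}\label{comm}
r(r'x)=r'(rx),\qquad r,r'\in\rr,\ x\in V(a).
\end{equation}

\smallskip
\noindent{\sc Step 1.} \emph{The value of $b$.}
Let $x$ be a highest weight vector of $V(a)$. By \eqref{tri} we have $a-m\geq-b$,
so $wx\neq0$ by Lemma \ref{extreme}. The vector $wx\in V(b)$ has weight $a-m$, and
$(a-m)+m=a\leq c$, so the same lemma gives $u(wx)\neq0$. By \eqref{comm},
$w(ux)\neq0$, and in particular $ux\neq0$. Thus $a+m$ is a weight of $V(b)$.
Together with \eqref{tri}, this yields $b=a+m$.

\smallskip
\noindent{\sc Step 2.} \emph{The value of $c$.}
By \eqref{comm}, $V(c)$ is a quotient of $S^2(\rr)\otimes V(a)$, which settles the
case $a=0$. Assume $a>0$, and identify $\rr$, $V(a)$ and $V(b)$ with $S^m(\C^2)$,
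$S^a(\C^2)$ and $S^{a+m}(\C^2)$. Since \eqref{cg} is multiplicity free, our map
$\rr\otimes V(a)\to V(b)$ is a scalar multiple of the multiplication of
polynomials. Consider the $\s$-equivariant multilinear map
$T:(\C^2)^{2m+a}\to V(c)$ given by
\[
T(y_1,\dots,y_m,\,y'_1,\dots,y'_m,\,x_1,\dots,x_a)=r(r'x),
\]
where now $r=y_1\cdots y_m$, $r'=y'_1\cdots y'_m$ and $x=x_1\cdots x_a$. Its values
span $V(c)$.

As $r'x$ is a fixed multiple of the product $y'_1\cdots y'_mx_1\cdots x_a$, the map
$T$ is symmetric in $y'_1,\dots,y'_m,x_1,\dots,x_a$. By \eqref{comm}, it is also
symmetric in $y_1,\dots,y_m,x_1,\dots,x_a$. Because $a>0$, the last argument $x_a$
belongs to both lists, so $T$ is unchanged when $x_a$ is exchanged with any other
argument. These transpositions generate the full symmetric group. Hence $T$
induces a surjective $\s$-homomorphism
\[
V(a+2m)=S^{a+2m}(\C^2)\to V(c),
\]
and therefore $c=a+2m$.
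\end{proof}

\section{Classification of uniserial $\ssl(2)\ltimes V(m)$-modules}
\label{sec.class}

All that is left is to see how admissible triples can overlap.

\begin{proof}[Proof of Theorem \ref{main}]
By Propositions \ref{unique} and \ref{family}, the listed sequences are admissible
and their isomorphism classes are as claimed. By duality, the same holds for their
reverses.

Conversely, let $(a_0,\dots,a_n)$ be admissible. For $n=0$ there is nothing to
prove. For $n=1$ or $2$ we may assume that $a_0\leq a_n$. The sequence is then in
the list, by \eqref{tri} if $n=1$, and by Theorem \ref{three} and \eqref{sym} if
$n=2$.

Let $n\geq3$. Call a triple \emph{regular} if it is an arithmetic progression with
difference $m$ or $-m$. By the case $n=2$, an admissible triple that is not regular
has the form
\begin{equation}\label{irr}
(0,m,c)\quad\text{or}\quad(c,m,0),\qquad c<2m,\quad c\equiv2m\pmod4 .
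\end{equation}
The middle term of an admissible triple, regular or not, is thus non-zero. All the
triples $(a_{i-1},a_i,a_{i+1})$ are admissible, so
\begin{equation}\label{inner}
a_i\neq0,\qquad 0<i<n .
\end{equation}
If all these triples are regular, the whole sequence is an arithmetic progression
with difference $m$ or $-m$, and it or its reverse is in the list. Otherwise one of
them has the form \eqref{irr} and so contains a $0$, which by \eqref{inner} sits at
an end of the sequence. Reversing if necessary, we may assume that
$(a_0,a_1,a_2)=(0,m,c)$ with $c<2m$, and $c>0$ by \eqref{inner}. Then $|c-m|<m$, so
the next triple $(m,c,a_3)$ is not regular either. As $m\neq0$, it has the second
form in \eqref{irr}. This means that $c=m$, $a_3=0$ and $m\equiv2m\pmod4$. By
\eqref{inner}, $n=3$. Hence the sequence is $(0,m,m,0)$ and $m\equiv0\pmod4$.
\end{proof}

\end{document}
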